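\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A slicing proof of the contact condition]{A slicing proof of the contact condition in the linearization of Griffith fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J45, 49Q20, 74B20, 74R10}
\keywords{Griffith fracture, linearization, Ciarlet-Ne\v{c}as condition, contact condition, slicing}

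\begin{abstract}
Almi, Davoli, and Friedrich proved that, in the plane, the Ciarlet-Ne\v{c}as condition for brittle bodies linearizes to the contact condition $[u]\cdot\nu_u\ge0$ along energy-convergent sequences. We give a short proof of this theorem which works in every dimension. It needs no Korn-type inequality, no planar topology, and no covering construction. The argument compares two bounds for the volume of the set on which an injective deformation fails to keep points apart. The upper bound comes from the area formula, and the lower bound from counting jumps on lines.
\end{abstract}

\maketitle

\section{Introduction}

Every model of a deformable solid has to prevent two portions of the body from occupying the same place. At finite strains this is a global injectivity requirement on the deformation. At small strains it is a sign condition on the displacement along the surfaces that may touch. This paper concerns the derivation of the second description from the first for brittle materials, where these surfaces are cracks and are not known in advance.

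In hyperelasticity, the study of global invertibility goes back to {\sc Ball} \cite{Ball}. For orientation-preserving deformations $y$ of a body $\Omega\subset\R^d$, {\sc Ciarlet} and {\sc Ne\v{c}as} \cite{CN} expressed injectivity almost everywhere through the inequality
\begin{equation}\label{eq:CN-intro}
\int_\Omega\det\nabla y\dd x\le\Ld(y(\Omega)).
\end{equation}
In the variational theory of fracture \cite{FrancfortMarigo}, $y$ may jump across a set $J_y$, and a multiple of $\Hd(J_y)$ is added to the elastic energy. {\sc Giacomini} and {\sc Ponsiglione} \cite{GP} extended \eqref{eq:CN-intro} to such maps. They also discussed its expected small-strain counterpart, namely that the displacement $u$ satisfies
\begin{equation}\label{eq:CC-intro}
[u]\cdot\nu_u\ge0\qquad\Hd\text{-a.e.\ on }J_u,
\end{equation}
where $[u]$ is the jump and $\nu_u$ the normal to the crack. See \cite{DL} for crack growth under the first constraint, and \cite{CCF18} for a phase-field approximation under the second.

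Without these constraints, linearized Griffith energies were derived from nonlinear ones by {\sc Friedrich}, first in the plane \cite{F17} and then for nonsimple materials in any dimension \cite{F20}. The evolutionary problem is treated in \cite{FSS}. The link between \eqref{eq:CN-intro} and \eqref{eq:CC-intro} was established by {\sc Almi}, {\sc Davoli}, and {\sc Friedrich} \cite{ADF}. They showed by examples that \eqref{eq:CC-intro} can fail for limits of sequences with bounded energy, and proved for $d=2$ that it holds when the energies converge. Our goal is an elementary proof of this theorem, valid for all $d\ge2$. We state it here informally; the precise versions are Theorems~\ref{thm:main} and~\ref{thm:asymptotic}.

\begin{theorem}\label{thm:intro}
Let the deformations $y_\eps=\id+\eps u_\eps$ satisfy \eqref{eq:CN-intro}, with $\|\nabla y_\eps-\Id\|_{L^2}\le C\eps^\gamma$ for some $\gamma>\frac12$. If $u_\eps\to u$ in measure and the linearized Griffith energies of $u_\eps$ converge to that of $u$, then $u$ satisfies \eqref{eq:CC-intro}.
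\end{theorem}

The proof in \cite{ADF} splits a small square around a jump point by means of the piecewise Korn-Poincar\'e inequality of \cite{FS}. It then uses the structure theory of planar sets of finite perimeter \cite{ACMM} to extract a curve crossing the square and to fill the holes of the two resulting pieces. Thin neighborhoods of these pieces are estimated by a covering argument, and the area of their image is finally compared with the integral of the Jacobian.

We do not decompose the body, and we look at pairs of points instead. Blow up at a point where \eqref{eq:CC-intro} fails, put $\xi=-[u]$ there, and let $t\to0$ be the rescaled value of $\eps$. Two observations then contradict each other.
\begin{enumerate}
\item For each small $\delta>0$, injectivity forces the images of $x$ and $x+t\xi$ to be at least $\lambda\delta t$ apart, unless one of these points lies in an exceptional set of volume $C\delta t+o(t)$. The constants $\lambda$ and $C$ do not depend on $\delta$ (Lemma~\ref{lem:separation}).
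\item Since no crack surface is lost in the limit, a typical line in direction $\xi$ crosses the crack exactly once, with a jump close to $-\xi$ (Proposition~\ref{prop:lines}). Points $x$ and $x+t\xi$ on opposite sides of this crossing have nearly the same image. The exceptional set therefore has volume at least $ct$, with $c>0$ independent of $\delta$.
\end{enumerate}
Korn's inequality is avoided because the full gradient is used only on segments of length of order $t$, where the assumption $\gamma>\frac12$ makes it negligible. On long segments we follow one component of the displacement at a time, and for this the symmetric gradient suffices.

Several ingredients have earlier sources. The blow-up at a point violating \eqref{eq:CC-intro}, and the idea of detecting the overlap on lines parallel to the jump which cross the interface once, come from \cite[Section~5]{ADF}. Closeness of the normals and jumps to their limits is also shown in \cite[Sections~5 and~6]{ADF}, there on the basis of the Korn-Poincar\'e inequality. The first two steps of Proposition~\ref{prop:lines} are the usual slicing argument for lower semicontinuity \cite{BCDM,DM} and the simplest case of Reshetnyak's continuity argument, see \cite[Theorem~2.39]{AFP}. Discarding the segments that meet the crack, as we do in Lemma~\ref{lem:separation}, is a familiar device, see \cite{CCF16,Gobbino}. What we add is the separation estimate of that lemma and its combination with a count of jumps in several directions. No result of \cite{ADF} is used. The construction of energy-convergent sequences in \cite[Theorem~3.12]{ADF} is a separate statement, which we do not revisit.

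Section~\ref{sec:prel} recalls the standard tools, and Section~\ref{sec:results} states the results. The two observations above are proved in Section~\ref{sec:structure} and combined in Section~\ref{sec:proof}.

\section{Preliminaries and notation}\label{sec:prel}

\subsection{Basic notation}
Throughout, $d\ge2$ and $\Omega\subset\R^d$ is open and bounded. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $B=B_1$. The closed segment with endpoints $x,x'$ is $[x;x']$, and matrices carry the Frobenius norm. For a measurable set $E$, the points of density $0$ and $1$ form the sets $E^0$ and $E^1$, and $\partial^*E=\R^d\setminus(E^0\cup E^1)$. Functions are identified with fixed Borel representatives. The parameter $\eps$ runs through a sequence tending to $0$, and subsequences are not relabeled.

\subsection{Area formulas}
Let $y\colon\Omega\to\R^d$ be approximately differentiable almost everywhere. Denote by $m_y(z)$ the number of points of approximate differentiability at which the approximate limit of $y$ equals $z$. By \cite[Chapter~3, Section~1.5, Theorem~1]{GMS},
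\begin{equation}\label{eq:area}
\int_{y^{-1}(F)}|\det\nabla y|\dd x=\int_F m_y\dd z\qquad\text{for all Borel sets }F\subset\R^d.
\end{equation}

Next, let $\nu$ be a unit vector, $\Pi=\nu^\perp$, and $\zeta\cdot\nu>0$. We parametrize the lines in direction $\zeta$ as $w+\R\zeta$ with $w\in\Pi$, and we abbreviate $\mathrm{d}\Hd(w)$ by $\mathrm{d}w$. For a Borel set $F$ put
\[
N^\zeta(F,w)\coloneqq\#\big(F\cap(w+\R\zeta)\big).
\]
If $g\ge0$ is measurable and $F$ is countably $\Hd$-rectifiable with normal $\nu_F$, then Fubini's theorem and the area formula \cite[Theorem~2.91]{AFP} for the projection onto $\Pi$ along $\zeta$ give
\begin{align}
\int_{\R^d}g\dd x&=(\nu\cdot\zeta)\int_\Pi\int_\R g(w+s\zeta)\dd s\dd w,\label{eq:fubini}\\
\int_F|\nu_F\cdot\zeta|\dd\Hd&=(\nu\cdot\zeta)\int_\Pi N^\zeta(F,w)\dd w.\label{eq:count}
\end{align}
Taking $\zeta=h\ne0$ and $\nu=h/|h|$, we obtain in particular
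\begin{equation}\label{eq:shadow}
\Ld\big(\{x\colon[x;x+h]\cap F\ne\emptyset\}\big)\le|h|\,\Hd(F).
\end{equation}

\subsection{Function spaces}
We refer to \cite[Section~4.5]{AFP} and \cite[Section~2]{DFT} for $GSBV$, and to \cite{DM} for $GSBD$. The space $GSBV^2(\Omega;\R^d)$ consists of the $GSBV$ maps $v$ with $\nabla v\in L^2$ and $\Hd(J_v)<\infty$. It is contained in $GSBD^2(\Omega)$, which is defined likewise with the symmetric gradient $e(v)$ in place of $\nabla v$. In both spaces $J_v$ is countably $\Hd$-rectifiable. At $x\in J_v$ we denote by $v^\pm(x)$ the approximate limits from the sides $\pm\nu_v(x)$, and $[v]=v^+-v^-$. The jump seen when traveling in direction $\zeta$ is
\[
[v]_\zeta\coloneqq\operatorname{sign}(\nu_v\cdot\zeta)\,[v].
\]

We use the slicing theorem \cite[Sections~3.11 and~4.5]{AFP} in the following form. Let $v\in GSBV^2(\Omega;\R^d)$ and $\zeta\ne0$. Almost every line in direction $\zeta$ meets $J_v$ in finitely many points. Moreover, for all points $x$ and $x'=x+s\zeta$, $s>0$, outside an $\mathcal H^1$-null subset of such a line and with $[x;x']\subset\Omega$,
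\begin{equation}\label{eq:FTC}
v(x')-v(x)=\int_0^s\nabla v(x+\sigma\zeta)\,\zeta\dd\sigma+\sum_{p\in J_v\cap[x;x']}[v]_\zeta(p).
\end{equation}

Finally, we recall the lower semicontinuity of the Griffith energy. It is contained in \cite[Theorem~1.1]{CC}. For Theorem~\ref{thm:main} we need only the case $E=\emptyset$, which goes back to \cite[Theorem~11.3]{DM}.

\begin{proposition}[Lower semicontinuity]\label{prop:lsc}
Let $A\subset\R^d$ be open and bounded, and let $(u_n)_n\subset GSBD^2(A)$ satisfy $\sup_n(\|e(u_n)\|_{L^2(A)}+\Hd(J_{u_n}))<\infty$. Suppose that $|u_n|\to\infty$ a.e.\ on a measurable set $E\subset A$, and that $u_n\to u$ in measure on $A\setminus E$. Then $\tilde u\coloneqq u\chi_{A\setminus E}\in GSBD^2(A)$, $e(u_n)\rightharpoonup e(\tilde u)$ weakly in $L^2(A\setminus E)$, and
\[
\Hd\big(J_{\tilde u}\cup(\partial^*E\cap A)\big)\le\liminf_{n\to\infty}\Hd(J_{u_n}).
\]
\end{proposition}

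\section{Setting and main results}\label{sec:results}

\subsection{Ciarlet-Ne\v{c}as and contact conditions}
As in \cite{ADF,GP}, the image of $\Omega$ under a $GSBV$ map $y$ is understood in the measure-theoretic sense. Up to a null set, it is $[y(\Omega)]=\{m_y\ge1\}$.

\begin{definition}[Ciarlet-Ne\v{c}as condition]
A map $y\in GSBV^2(\Omega;\R^d)$ satisfies the \emph{Ciarlet-Ne\v{c}as condition} if $\det\nabla y$ is integrable and a.e.\ positive, and
\begin{equation}\label{CN}\tag{CN}
\int_\Omega\det\nabla y\dd x\le\Ld([y(\Omega)]).
\end{equation}
\end{definition}

For $d=2$ the integrability is automatic, since $\nabla y\in L^2$. By \eqref{eq:area}, condition \eqref{CN} says that $\int m_y\dd z\le\Ld(\{m_y\ge1\})$, with a finite left-hand side. Hence $m_y\le1$ a.e., and
\begin{equation}\label{eq:volume}
\int_{y^{-1}(F)}|\det\nabla y|\dd x\le\Ld(F)\qquad\text{for all Borel sets }F\subset\R^d.
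\end{equation}
This is the only consequence of \eqref{CN} that we use. It is inherited by restrictions of $y$ and by the rescaled maps $x\mapsto(y(x_0+\rho x)-x_0)/\rho$.

\begin{definition}[Contact condition]
A map $u\in GSBD^2(\Omega)$ satisfies the \emph{contact condition} on a set $S\subset J_u$ if
\begin{equation}\label{CC}\tag{CC}
[u](x)\cdot\nu_u(x)\ge0\qquad\text{for $\Hd$-a.e.\ }x\in S.
\end{equation}
\end{definition}

For $d=2$, the following statement is \cite[Theorem~3.6]{ADF}.

\begin{theorem}[Linearization of the Ciarlet-Ne\v{c}as condition]\label{thm:main}
Let $y_\eps=\id+\eps u_\eps\in GSBV^2(\Omega;\R^d)$ satisfy \eqref{CN}, and let $u_\eps\to u$ in measure on $\Omega$, where $u\in GSBD^2(\Omega)$. Assume that, for some $\gamma>\frac12$,
\begin{subequations}
\begin{align}
&\sup_\eps\,\eps^{1-\gamma}\|\nabla u_\eps\|_{L^2(\Omega)}<\infty,\label{eq:main-a}\\
&\lim_{\eps\to0}\Big(\|e(u_\eps)\|^2_{L^2(\Omega)}+\Hd(J_{u_\eps})\Big)=\|e(u)\|^2_{L^2(\Omega)}+\Hd(J_u).\label{eq:main-b}
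\end{align}
\end{subequations}
Then $u$ satisfies \eqref{CC} on $J_u$.
\end{theorem}

Our argument does not need the elastic energies to converge, and it tolerates a set $E$ on which nothing is known about the limit of $u_\eps$. We therefore prove the following version, from which Theorem~\ref{thm:main} follows with $E=\emptyset$.

\begin{theorem}[Local version]\label{thm:local}
Let $y_\eps=\id+\eps u_\eps\in GSBV^2(\Omega;\R^d)$ satisfy \eqref{CN}. Let $u\in GSBD^2(\Omega)$, let $E\subset\Omega$ be measurable, and let $u_\eps\to u$ in measure on $\Omega\setminus E$. Assume that
\begin{subequations}
\begin{align}
&\lim_{\eps\to0}\eps\|\nabla u_\eps\|^2_{L^2(\Omega)}=0,\qquad\sup_\eps\|e(u_\eps)\|_{L^2(\Omega)}<\infty,\label{eq:local-a}\\
&\limsup_{\eps\to0}\Hd(J_{u_\eps}\cap K)\le\Hd(J_u\cap K)\quad\text{for all compact }K\subset\Omega.\label{eq:local-b}
\end{align}
\end{subequations}
Then $u$ satisfies \eqref{CC} on $J_u\cap E^0$.
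\end{theorem}

The examples in \cite[Section~3]{ADF} show that \eqref{eq:local-b} cannot be replaced by a uniform bound on $\Hd(J_{u_\eps})$.

\subsection{Nonlinear and linearized Griffith models}
We turn to the model of \cite{ADF,F20}. Let $\Omega\subset\Omega'$ be bounded Lipschitz domains, $\kappa>0$, and $\frac23<\gamma<\beta<1$. Let $W\colon\R^{d\times d}\to[0,\infty)$ be continuous, frame indifferent, and $C^3$ near $SO(d)$. Assume that $W=0$ on $SO(d)$ and $W\ge c\operatorname{dist}^2(\cdot,SO(d))$ for some $c>0$. If both $y$ and $\nabla y$ are of class $GSBV^2$ on $\Omega'$, set
\[
\mathcal E_\eps(y)\coloneqq\eps^{-2}\int_{\Omega'}W(\nabla y)\dd x+\eps^{-2\beta}\int_{\Omega'}|\nabla^2y|^2\dd x+\kappa\Hd(J_y)
\]
when $\Hd(J_{\nabla y}\setminus J_y)=0$, and $\mathcal E_\eps(y)\coloneqq\infty$ otherwise. The linearized energy of $u\in GSBD^2(\Omega')$ is
\[
\mathcal E(u)\coloneqq\int_{\Omega'}\tfrac12Q(e(u))\dd x+\kappa\Hd(J_u),\qquad Q(M)\coloneqq D^2W(\Id)M:M.
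\]
The quadratic form $Q$ is nonnegative and depends only on the symmetric part of $M$.

The two models are related through the notion of \emph{asymptotic representation} $y_\eps\rightsquigarrow u$, see \cite[Definition~2.4]{F20} and \cite[Definition~3.8]{ADF}. We list only the parts of the definition that we need; the boundary data, in particular, play no role. There are Caccioppoli partitions $(P_j^\eps)_j$ of $\Omega'$ and rotations $R_j^\eps\in SO(d)$ such that
\[
y_\eps^{\rm rot}\coloneqq\sum\nolimits_jR_j^\eps\,y_\eps\,\chi_{P_j^\eps},\qquad u_\eps\coloneqq\frac{y_\eps^{\rm rot}-\id}{\eps},\qquad E_u\coloneqq\{x\colon|u_\eps(x)|\to\infty\}
\]
satisfy
\begin{subequations}
\begin{align}
&\|e(u_\eps)\|_{L^2(\Omega')}\le C,\qquad\|\nabla u_\eps\|_{L^2(\Omega')}\le C\eps^{\gamma-1},\label{eq:rep-a}\\
&u_\eps\to u\text{ a.e.\ in }\Omega'\setminus E_u,\qquad e(u_\eps)\rightharpoonup e(u)\text{ weakly in }L^2(\Omega'\setminus E_u),\label{eq:rep-b}\\
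&\Hd(J_u)\le\liminf_{\eps\to0}\Hd(J_{u_\eps})\le\liminf_{\eps\to0}\Hd(J_{y_\eps}\cup J_{\nabla y_\eps}),\label{eq:rep-c}\\
&e(u)=0\text{ a.e.\ in }E_u,\qquad\Hd(J_u\cap E_u^1)=0.\label{eq:rep-d}
\end{align}
\end{subequations}
The next result contains \cite[Theorem~3.11]{ADF}.

\begin{theorem}[Contact condition for asymptotic representations]\label{thm:asymptotic}
Suppose that $y_\eps\rightsquigarrow u$, that $\mathcal E_\eps(y_\eps)\to\mathcal E(u)$, and that the maps $y_\eps^{\rm rot}$ satisfy \eqref{CN}. Then $u$ satisfies \eqref{CC} on $J_u\setminus\partial^*E_u$.
\end{theorem}

\section{Two structural results}\label{sec:structure}

The first result is a quantitative form of injectivity. Near most points the deformation is close to a translation, and two such points cannot have nearby images, because there is not enough room.

\begin{lemma}[Separation outside a small set]\label{lem:separation}
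There are constants $\lambda\in(0,1)$ and $C_0>0$, depending only on $d$, with the following property. Let $y=\id+v\in GSBV^2(B;\R^d)$ satisfy \eqref{eq:volume}, and let $0<r<1$. Then there is a Borel set $\omega\subset B_{1-r}$ with
\begin{equation}\label{eq:omega}
\Ld(\omega)\le C_0\big(r\,\Hd(J_v)+\|\nabla v\|_{L^2(B)}^2\big)
\end{equation}
such that
\begin{equation}\label{eq:separation}
|y(x_1)-y(x_2)|>\lambda r\qquad\text{for all }x_1,x_2\in B_{1-r}\setminus\omega\text{ with }|x_1-x_2|\ge2r.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1)$ so small that $2(1-\lambda)^{d+1}>(1+2\lambda)^d$. For $x\in B_{1-r}$ let
\[
A(x)\coloneqq\big\{h\in B_r\colon|v(x+h)-v(x)|\le\lambda r,\ |\nabla v(x+h)|\le\lambda\big\},
\]
and let $\omega$ be the set of those $x$ for which $\Ld(B_r\setminus A(x))>\lambda\Ld(B_r)$.

\smallskip
\noindent\emph{Step 1: Proof of \eqref{eq:omega}.}
Fix $h\in B_r\setminus\{0\}$. By \eqref{eq:FTC}, almost every $x\in B_{1-r}$ with $h\notin A(x)$ satisfies one of the conditions
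\[
[x;x+h]\cap J_v\ne\emptyset,\qquad\int_0^1|\nabla v(x+sh)|\dd s>\lambda,\qquad|\nabla v(x+h)|>\lambda.
\]
By \eqref{eq:shadow}, the first holds on a set of measure at most $r\Hd(J_v)$. By the inequalities of Jensen and Chebyshev, each of the other two holds on a set of measure at most $\lambda^{-2}\|\nabla v\|^2_{L^2(B)}$. Averaging over $h\in B_r$, we obtain
\[
\lambda\Ld(\omega)\le\int_{B_{1-r}}\frac{\Ld(B_r\setminus A(x))}{\Ld(B_r)}\dd x\le r\,\Hd(J_v)+2\lambda^{-2}\|\nabla v\|^2_{L^2(B)}.
\]

\noindent\emph{Step 2: Proof of \eqref{eq:separation}.}
Let $x_1,x_2$ be as in \eqref{eq:separation}, and suppose that $|y(x_1)-y(x_2)|\le\lambda r$. The two sets $x_i+A(x_i)$ are disjoint, and each has measure at least $(1-\lambda)\Ld(B_r)$. On them $|\nabla v|\le\lambda$, so that $|\det\nabla y|\ge(1-\lambda)^d$. Since $|y(x_i+h)-y(x_i)|<(1+\lambda)r$ for $h\in A(x_i)$, both sets are mapped into the ball $B_{(1+2\lambda)r}(y(x_1))$. Applying \eqref{eq:volume} to this ball gives
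\[
2(1-\lambda)^{d+1}\Ld(B_r)\le(1+2\lambda)^d\Ld(B_r),
\]
contrary to the choice of $\lambda$.
\end{proof}

The second result describes sequences that converge to a flat jump without loss of surface. It involves neither injectivity nor a bound on the full gradient. Given a unit vector $\nu$, we write $\Pi=\nu^\perp$ and $D=B\cap\Pi$.

\begin{proposition}[One jump per line]\label{prop:lines}
Let $u^+,u^-\in\R^d$ be such that $\xi\coloneqq u^--u^+$ satisfies $\xi\cdot\nu>0$, and let $v=u^\pm$ on $\{\pm x\cdot\nu>0\}$. Let $(v_n)_n\subset GSBV^2(B;\R^d)$ satisfy
\begin{equation}\label{eq:flat}
v_n\to v\text{ in measure on }B,\quad\|e(v_n)\|_{L^1(B)}\to0,\quad\limsup_{n\to\infty}\Hd(J_{v_n})\le\Hd(D).
\end{equation}
Then for every $\eta>0$ there is a subsequence along which the following holds for a.e.\ $w\in D$. For all large $n$, the line $w+\R\xi$ meets $J_{v_n}$ in exactly one point $p_n(w)$, and
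\[
\big|[v_n]_\xi(p_n(w))+\xi\big|\le\eta.
\]
Moreover, $p_n(w)\to w$.
\end{proposition}

\begin{proof}
Write $J_n=J_{v_n}$, and orient its normal $\nu_n$ so that $\nu_n\cdot\nu\ge0$. The cone
\[
\{\zeta\in\R^d\colon\zeta\cdot\nu>0,\ \zeta\cdot\xi>0\}
\]
is open and contains $\nu$ and $\xi$. Fix a finite subset $Z$ of this cone which contains $\nu$ and $\xi$ and spans $\R^d$.

\smallskip
\noindent\emph{Step 1: At least one jump.}
Pass to a subsequence with $v_n\to v$ a.e.\ and $\sum_n\|e(v_n)\|_{L^1(B)}<\infty$. Let $\zeta\in Z$. By \eqref{eq:fubini}, for a.e.\ $w\in D$ we have $v_n\to v$ a.e.\ and $e(v_n)\to0$ in $L^1$ on the chord $B\cap(w+\R\zeta)$. Take the scalar product of \eqref{eq:FTC} with $\zeta$, and note that $\nabla v_n\zeta\cdot\zeta=e(v_n)\zeta\cdot\zeta$. For a.e.\ $w\in D$ and a.e.\ $s>0$ with $w\pm s\zeta\in B$, this yields
\begin{equation}\label{eq:sum}
\sum_{p\in J_n\cap[w-s\zeta;w+s\zeta]}[v_n]_\zeta(p)\cdot\zeta\ \longrightarrow\ -\xi\cdot\zeta\ne0.
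\end{equation}
In particular, the sum is nonempty for large $n$, so that
\begin{equation}\label{eq:atleast}
\liminf_{n\to\infty}N^\zeta(J_n,w)\ge1\qquad\text{for a.e.\ }w\in D.
\end{equation}

\noindent\emph{Step 2: The normals converge.}
For $\zeta=\nu$, \eqref{eq:count}, \eqref{eq:atleast}, and Fatou's lemma give
\[
\liminf_{n\to\infty}\int_{J_n}\nu_n\cdot\nu\dd\Hd\ge\Hd(D).
\]
Together with the last condition in \eqref{eq:flat}, this implies
\begin{equation}\label{eq:normals}
\Hd(J_n)\to\Hd(D),\qquad\int_{J_n}|\nu_n-\nu|^2\dd\Hd=2\int_{J_n}(1-\nu_n\cdot\nu)\dd\Hd\to0.
\end{equation}
Consequently, subsets of $J_n$ can be measured by counting intersections in any of our directions. Indeed, for $\zeta\in Z$ and arbitrary Borel sets $F_n\subset J_n$, \eqref{eq:count} gives
\begin{equation}\label{eq:transfer}
\Big|\int_\Pi N^\zeta(F_n,w)\dd w-\Hd(F_n)\Big|\le\frac{|\zeta|}{\nu\cdot\zeta}\int_{J_n}|\nu_n-\nu|\dd\Hd\to0.
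\end{equation}

\noindent\emph{Step 3: Exactly one jump.}
Let $\zeta\in Z$. By \eqref{eq:normals} and \eqref{eq:transfer}, the integral of $N^\zeta(J_n,\cdot)-\chi_D$ over $\Pi$ tends to $0$. The negative part of this function tends to $0$ in $L^1(\Pi)$, by \eqref{eq:atleast} and dominated convergence. Hence
\begin{equation}\label{eq:L1}
N^\zeta(J_n,\cdot)\to\chi_D\qquad\text{in }L^1(\Pi),
\end{equation}
and, along a subsequence, also a.e. These functions are integer-valued. Thus, for a.e.\ $w\in D$ and large $n$, the line $w+\R\zeta$ meets $J_n$ in a single point $p_n^\zeta(w)$. Since $s$ in \eqref{eq:sum} can be taken arbitrarily small, it follows that
\begin{equation}\label{eq:component}
p_n^\zeta(w)\to w,\qquad\big([v_n]_\zeta(p_n^\zeta(w))+\xi\big)\cdot\zeta\to0.
\end{equation}

\noindent\emph{Step 4: The full jump vector.}
As $Z$ spans $\R^d$, there is $\theta>0$ such that $|a|\le\eta$ whenever $|a\cdot\zeta|\le\theta$ for all $\zeta\in Z$. Let
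\[
F_n^\zeta\coloneqq\big\{p\in J_n\colon\big|([v_n]_\zeta(p)+\xi)\cdot\zeta\big|>\theta\big\}.
\]
By Step~3, $N^\zeta(F_n^\zeta,\cdot)\to0$ a.e.\ in $\Pi$. These functions are dominated by the $L^1$-convergent sequence in \eqref{eq:L1}, so they tend to $0$ in $L^1(\Pi)$. Then \eqref{eq:transfer} gives $\Hd(F_n^\zeta)\to0$. By \eqref{eq:normals}, also $\Hd(\{p\in J_n\colon\nu_n(p)\cdot\zeta\le0\})\to0$. The set
\[
F_n\coloneqq\bigcup_{\zeta\in Z}\Big(F_n^\zeta\cup\{p\in J_n\colon\nu_n(p)\cdot\zeta\le0\}\Big)
\]
therefore satisfies $\Hd(F_n)\to0$. On $J_n\setminus F_n$ the vectors $[v_n]_\zeta$, $\zeta\in Z$, all coincide, and so $|[v_n]_\xi+\xi|\le\eta$ there by the choice of $\theta$.

Finally, \eqref{eq:transfer} with $\zeta=\xi$ shows that $N^\xi(F_n,\cdot)\to0$ in $L^1(\Pi)$, hence a.e.\ along a subsequence. For a.e.\ $w\in D$, the point $p_n(w)\coloneqq p_n^\xi(w)$ thus lies outside $F_n$ for all large $n$.
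\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Along a subsequence, $|e(u_\eps)|\rightharpoonup f$ weakly in $L^2(\Omega)$ for some $f\ge0$. Since $J_u$ is rectifiable, has finite $\Hd$-measure, and is negligible for $f\Ld$, the density theorems \cite[Theorems~2.56 and~2.63]{AFP} show that $\Hd$-a.e.\ $x_0\in J_u$ satisfies
\begin{equation}\label{eq:density}
\lim_{\rho\to0}\rho^{1-d}\,\Hd\big(J_u\cap\overline{B_\rho(x_0)}\big)=\Hd(D),\qquad\lim_{\rho\to0}\rho^{1-d}\int_{B_\rho(x_0)}f\dd x=0.
\end{equation}
Here $\nu=\nu_u(x_0)$, $\Pi=\nu^\perp$, and $D=B\cap\Pi$. Fix such a point $x_0\in J_u\cap E^0$, and put $u^\pm=u^\pm(x_0)$ and $\xi=u^--u^+=-[u](x_0)$. We assume that $\xi\cdot\nu>0$ and derive a contradiction.

\smallskip
\noindent\emph{Step 1: Blow-up.}
Take radii $\rho_n\to0$ such that the balls $U_n\coloneqq B_{\rho_n}(x_0)$ have closures in $\Omega$. For each $n$, the hypotheses allow us to choose $\eps_n\le\rho_n/n$ so small that
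\begin{align*}
\Ld\big(\{|u_{\eps_n}-u|>1/n\}\setminus E\big)&\le\rho_n^d/n,\\
\int_{U_n}|e(u_{\eps_n})|\dd x&\le\int_{U_n}f\dd x+\rho_n^{d-1}/n,\\
\Hd(J_{u_{\eps_n}}\cap U_n)&\le\Hd(J_u\cap\overline{U_n})+\rho_n^{d-1}/n,\\
\eps_n\|\nabla u_{\eps_n}\|^2_{L^2(\Omega)}&\le\rho_n^{d-1}/n.
\end{align*}
Set $t_n\coloneqq\eps_n/\rho_n\to0$ and, for $x\in B$,
\[
v_n(x)\coloneqq u_{\eps_n}(x_0+\rho_nx),\qquad z_n(x)\coloneqq x+t_nv_n(x)=\frac{y_{\eps_n}(x_0+\rho_nx)-x_0}{\rho_n}.
\]
The maps $z_n$ satisfy \eqref{eq:volume}. The first inequality above, the definition of $u^\pm$, and $x_0\in E^0$ give the first condition in \eqref{eq:flat}. The second and third inequalities, together with \eqref{eq:density}, give the other two. The fourth inequality gives
\begin{equation}\label{eq:gradient}
t_n\|\nabla v_n\|^2_{L^2(B)}=\rho_n^{1-d}\eps_n\|\nabla u_{\eps_n}\|^2_{L^2(U_n)}\to0.
\end{equation}

\noindent\emph{Step 2: Upper bound for the exceptional set.}
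Let $\lambda$ and $C_0$ be as in Lemma~\ref{lem:separation}. Fix $\delta>0$ with
\begin{equation}\label{eq:delta}
2\delta\le|\xi|,\qquad C_0\delta<\xi\cdot\nu.
\end{equation}
For large $n$, let $\omega_n$ be the set given by the lemma for the map $z_n$ and the radius $r_n\coloneqq\delta t_n$. By \eqref{eq:omega}, \eqref{eq:flat}, and \eqref{eq:gradient},
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac{\Ld(\omega_n)}{t_n}\le C_0\limsup_{n\to\infty}\Big(\delta\,\Hd(J_{v_n})+t_n\|\nabla v_n\|^2_{L^2(B)}\Big)\le C_0\delta\,\Hd(D).
\end{equation}

\noindent\emph{Step 3: Lower bound for the exceptional set.}
Pass to the subsequence given by Proposition~\ref{prop:lines} for $\eta\coloneqq\lambda\delta/2$. By \eqref{eq:gradient} and \eqref{eq:fubini}, we may also assume that
\[
a_n(w)\coloneqq t_n\int_{\{s\colon w+s\xi\in B\}}|\nabla v_n(w+s\xi)|^2\dd s\to0\qquad\text{for a.e.\ }w\in D.
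\]
Fix $w\in D$ for which this convergence and the conclusion of the proposition hold, and such that \eqref{eq:FTC} is valid on $w+\R\xi$ for every $v_n$. Let $n$ be large. For $s\in(0,t_n)$ consider the points
\[
x=p_n(w)+(s-t_n)\xi,\qquad x'=p_n(w)+s\xi.
\]
They lie in $B_{1-r_n}$, because $p_n(w)\to w\in B$, and $|x'-x|=t_n|\xi|\ge2r_n$. The only jump point of $v_n$ between them is $p_n(w)$. Hence, for a.e.\ $s$, \eqref{eq:FTC} and the Cauchy-Schwarz inequality yield
\[
|z_n(x')-z_n(x)|=t_n\big|\xi+v_n(x')-v_n(x)\big|\le t_n\big(\eta+|\xi|\,a_n(w)^{1/2}\big)\le2\eta t_n=\lambda r_n.
\]
By \eqref{eq:separation}, at least one of $x$ and $x'$ belongs to $\omega_n$. As $s$ varies, these two points sweep out disjoint segments, and therefore
\[
\mathcal L^1\big(\{s\in\R\colon w+s\xi\in\omega_n\}\big)\ge t_n\qquad\text{for all large }n.
\]
This holds for a.e.\ $w\in D$. By \eqref{eq:fubini} and Fatou's lemma,
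\[
\liminf_{n\to\infty}\frac{\Ld(\omega_n)}{t_n}\ge(\xi\cdot\nu)\,\Hd(D),
\]
which contradicts \eqref{eq:delta} and \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:main-a}, $\eps\|\nabla u_\eps\|^2_{L^2(\Omega)}\le C\eps^{2\gamma-1}\to0$. Together with \eqref{eq:main-b}, this gives \eqref{eq:local-a}. By Proposition~\ref{prop:lsc} with $E=\emptyset$, we have $\liminf_\eps\|e(u_\eps)\|_{L^2(\Omega)}\ge\|e(u)\|_{L^2(\Omega)}$, so \eqref{eq:main-b} implies
\begin{equation}\label{eq:total}
\limsup_{\eps\to0}\Hd(J_{u_\eps})\le\Hd(J_u).
\end{equation}
For a compact set $K\subset\Omega$, the same proposition on $\Omega\setminus K$ gives
\begin{equation}\label{eq:outside}
\liminf_{\eps\to0}\Hd(J_{u_\eps}\setminus K)\ge\Hd(J_u\setminus K).
\end{equation}
Subtracting \eqref{eq:outside} from \eqref{eq:total} we obtain \eqref{eq:local-b}. Theorem~\ref{thm:local} with $E=\emptyset$ concludes the proof.
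\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
We apply Theorem~\ref{thm:local} on $\Omega'$ to $y_\eps^{\rm rot}$, with $E=E_u$. By \eqref{eq:rep-d}, $\Hd$-almost all of $J_u\setminus\partial^*E_u$ lies in $E_u^0$. In view of \eqref{eq:rep-a} and \eqref{eq:rep-b}, it remains to check \eqref{eq:local-b} along a subsequence. As before, this follows from \eqref{eq:total} and \eqref{eq:outside}.

To prove \eqref{eq:total}, we recall the lower bound for the bulk energy from \cite{F20}. Fix $\alpha\in(1-\gamma,\frac13)$ and let $G_\eps\coloneqq\{|\nabla u_\eps|\le\eps^{-\alpha}\}$. Then $\Ld(\Omega'\setminus G_\eps)\to0$ by \eqref{eq:rep-a}, and hence $\chi_{G_\eps}e(u_\eps)\rightharpoonup e(u)$ weakly in $L^2(\Omega'\setminus E_u)$. On $G_\eps$, frame indifference and a Taylor expansion give
\[
\eps^{-2}W(\nabla y_\eps)=\eps^{-2}W(\Id+\eps\nabla u_\eps)\ge\tfrac12Q(e(u_\eps))-C\eps^{1-3\alpha}.
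\]
Since $Q$ is convex and $e(u)=0$ on $E_u$, it follows that
\[
\liminf_{\eps\to0}\eps^{-2}\int_{\Omega'}W(\nabla y_\eps)\dd x\ge\int_{\Omega'}\tfrac12Q(e(u))\dd x.
\]
Thus $\mathcal E_\eps(y_\eps)\to\mathcal E(u)$ forces $\limsup_\eps\Hd(J_{y_\eps}\cup J_{\nabla y_\eps})\le\Hd(J_u)$. By \eqref{eq:rep-c}, inequality \eqref{eq:total} holds along a subsequence.

For \eqref{eq:outside}, let $\tilde u=u\chi_{\Omega'\setminus E_u}$. The maps $u$ and $\tilde u$ have the same jump points in $E_u^0$. By \eqref{eq:rep-d}, therefore, $J_u\subset J_{\tilde u}\cup\partial^*E_u$ up to an $\Hd$-null set. Proposition~\ref{prop:lsc} on $\Omega'\setminus K$ now gives \eqref{eq:outside} for every compact $K\subset\Omega'$.
\end{proof}

\end{document}
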